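\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\sgn}{sgn}

\title{Online MAX SAT and Max-Cut in Random Order:\\ Beating $3/4$ and $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online MAX SAT the variables of a weighted formula arrive one at a time, and each must receive its final truth value on arrival. The optimal competitive ratio in adversarial order is $3/4$, and Lalani~\cite{L26} recently showed that this remains true when an arriving variable reveals the full contents of its clauses. He asked whether $3/4$ can be beaten in random order, and whether a randomized priority algorithm can beat it. We answer both questions positively with a polynomial time $0.7501$-competitive algorithm. The algorithm does not need full clause information: a variable reveals only its own signs and the names, weights and lengths of its clauses. The main ingredient is a $0.502$-competitive algorithm for weighted Max-Cut and Max-2LIN under random vertex arrivals, a setting in which the greedy algorithm is known not to beat $1/2$. Both barriers can be broken, by smaller margins, without knowing the length of the input. Finally, on graphs of large average degree we turn any offline $\alpha$-approximation for Max-Cut into an $(\alpha-\eps)$-competitive algorithm, so on these graphs random arrivals cost almost nothing.

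\medskip
\noindent\textbf{Keywords:} MAX SAT, Max-Cut, online algorithms, random order, priority algorithms
\end{abstract}

\section{Introduction}

In MAX SAT we are given clauses with non-negative weights over $n$ Boolean variables, and we look for an assignment that maximizes the weight of the satisfied clauses. Many of the simplest algorithms for this problem fix the variables one after the other, and can therefore be viewed as online algorithms. In the standard input model, called Model~1 in~\cite{PB16}, an arriving variable reveals the name, weight and length of every clause containing it, and whether it appears there positively or negatively. Its value must then be chosen irrevocably.

Adversarial arrivals are well understood. Johnson's algorithm~\cite{J74} is $2/3$-competitive~\cite{CFZ99}. Poloczek and Schnitger~\cite{PS11} gave a randomized $3/4$-competitive algorithm, and simpler ones followed~\cite{BFNS12,PSWZ17,Z11}. The ratio $3/4$ is optimal even if the names of the other variables in each clause are revealed~\cite{P11}, and Lalani~\cite{L26} proved that it stays optimal when their signs are revealed as well.

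Less is known when the variables arrive in a uniformly random order. Costello, Shapira and Tetali~\cite{CST11} showed that the ratio of Johnson's algorithm then rises above $2/3$, but it stays below $3/4$~\cite{PS11}. Lalani~\cite{L26} asks whether any algorithm beats $3/4$ in random order, even with full clause information, and whether a randomized priority algorithm does. He also reports a claim, produced by an AI system, that $3/4+10^{-78}$ is achievable in random order with full clause information. We have not examined an argument for this claim and do not use it. Apart from it, we know of no guarantee above $3/4$.

Max-Cut presents a similar picture. Here a vertex arrives with its edges to earlier vertices and must be placed on one side of the cut. The greedy algorithm is $1/2$-competitive, and Costello et al.~\cite{CST11} proved that a random order does not improve its ratio. To our knowledge, no online algorithm was known to beat $1/2$ on general graphs in random order.

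\subsection{Our Results}

Our main result breaks the barrier for MAX SAT in Model~1, and hence in every more informative model.

\begin{theorem}\label{thm:sat}
There is a randomized polynomial time algorithm for weighted MAX SAT in Model~1 that is $0.7501$-competitive in random order when $n$ is known. When $n$ is unknown, there is such an algorithm that is $0.75001$-competitive.
\end{theorem}

The first algorithm uses $n$ only to attach independent uniform arrival times to the variables. A priority algorithm~\cite{BNR03} may choose the order itself, so it can draw such a time for every variable name and use it as the priority. Thus we also get a randomized fixed-order priority algorithm with ratio $0.7501$ that does not know $n$. This answers Lalani's second question.

Theorem~\ref{thm:sat} is derived from a result on Max-2LIN, the generalization of Max-Cut in which each edge specifies whether its endpoints should be on equal or on different sides.

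\begin{theorem}\label{thm:cut}
There is a randomized polynomial time algorithm for weighted Max-2LIN, and in particular for weighted Max-Cut, that is $0.502$-competitive under random vertex arrivals when $n$ is known. When $n$ is unknown, there is such an algorithm that is $0.5003$-competitive.
\end{theorem}

The algorithm is a random choice between the greedy algorithm and one based on Algorithm~\ref{alg:slide}. The latter keeps a private partial assignment $x\in\{-1,0,1\}^V$. It initializes $x$ by solving the instance seen so far offline, and then gradually replaces the old vertices by new ones. In the description, $t_v$ is the arrival time of $v$, and $\sgn H_v(x)$ is the best value for $v$ given $x$ (see Section~\ref{sec:prelim}).

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsf{Slide}$(p)$}\label{alg:slide}
At time $p$, call the vertices that have already arrived \emph{old}.\;
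Let $x$ be an offline solution for the instance induced by the old vertices, and zero elsewhere.\;
\For{$\tau$ increasing from $0$}{
  \lIf{an old vertex $v$ has $t_v=p-\tau$}{$x_v\leftarrow 0$.}
  \lIf{a vertex $v$ arrives at time $p+\tau$}{$x_v\leftarrow\sgn H_v(x)$, and commit to this value.}
}
\end{algorithm}

We have not optimized the constants above. On graphs of large average degree, however, the same method loses almost nothing relative to offline algorithms.

\begin{theorem}\label{thm:degree}
Let $\mathcal{A}$ be an offline $\alpha$-approximation algorithm for Max-Cut (or Max-2LIN), and let $\eps\in(0,1]$. There is an online algorithm that knows $n$, calls $\mathcal A$ once, otherwise runs in polynomial time, and is $(\alpha-\eps)$-competitive in random order on all simple unweighted graphs of average degree at least $2^{16}\eps^{-5}$.
\end{theorem}

On such graphs one gets a ratio of $0.878-\eps$ in polynomial time~\cite{GW95}, and $1-\eps$ without a time bound. We complement the algorithms with limits that hold regardless of running time.

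\begin{theorem}\label{thm:upper}
In adversarial order, no randomized algorithm for weighted Max-Cut has a competitive ratio above $1/2$. In random order, none has a ratio above $3/4$ for Max-2LIN, or above $7/8$ for MAX SAT in Model~1. These bounds hold even when $n$ is known.
\end{theorem}

\subsection{Our Technique}\label{ssc:technique}

The proof of Theorem~\ref{thm:cut} revolves around one parameter $N$, the sum over the vertices of the Euclidean norm of their edge weights. Let $W$ be the total weight. In Section~\ref{ssc:basic} we show that the greedy algorithm exceeds $W/2$ by $\Omega(N^2/W)$. This suffices unless $N$ is small compared with $W$.

In Section~\ref{ssc:half} we show that Algorithm~\ref{alg:slide} succeeds when $N$ is small. The offline solution is computed too late to be used for the old vertices, so its value has to be passed on to new ones. Erasing a vertex $v$ costs at most $|H_v(x)|$, and adding it gains exactly $|H_v(x)|$. By reflection around time $p$, the vertices waiting to be erased and those waiting to be added have the same distribution. The assignment $x$ depends on which is which, so this symmetry does not by itself balance the two effects. We therefore compare them for all assignments at once, and the total discrepancy turns out to be $O(N)$ (Lemma~\ref{lem:slide}).

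Section~\ref{ssc:sat} turns to MAX SAT. We give an algorithm that collects $0.78$ of the weight of the optimum, except on clauses of length two having exactly one true literal in the optimum, where it collects $3/4$. These exceptional clauses are satisfied Max-2LIN constraints, so Theorem~\ref{thm:cut} makes up the difference.

Several ingredients have predecessors. Buchbinder, Feldman, Filmus and Garg~\cite{BFFG18} use the symmetry between a prefix and a suffix of a random order to beat $1/2$ in online submodular maximization. Our uniform comparison is the symmetrization and contraction argument of empirical process theory~\cite{LT91,SB14}. Measuring the progress of an online MAX SAT algorithm against a fixed optimal assignment follows~\cite{BFNS12,PS11,PSWZ17,Z11}. What we add to that analysis is a potential that has slack on all but one type of clause.

\subsection{Additional Related Results}

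The closest algorithmic work is by Mathieu and Schudy~\cite{MS08}, who obtain an approximation scheme for dense Max-Cut by extending an assignment of a small sample greedily in random order. Their scheme tries all assignments of the sample and keeps the best outcome, which an online algorithm cannot do. Its error is $\eps n^2$, whereas Theorem~\ref{thm:degree} applies already at large constant average degree.

Offline, both barriers were broken by Goemans and Williamson~\cite{GW95} using semidefinite programming, and we use their rounding as a subroutine. A small advantage over a random assignment for instances with few occurrences per variable, in the spirit of our Lemma~\ref{lem:greedy}, was obtained offline by H{\aa}stad~\cite{H00}. See Pena and Borodin~\cite{PB16} for other extensions of the online model for MAX SAT.

\section{Preliminaries}\label{sec:prelim}

An algorithm is $c$-competitive in random order if, on every instance, its expected value over the order and its own coins is at least $c\cdot\OPT$. We assume that clauses are non-empty and contain each variable at most once.

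\paragraph{Max-2LIN.} An instance is a loopless multigraph on a set $V$ of $n$ vertices, in which every edge $e$ has a weight $w_e\ge0$ and a sign $s_e\in\{-1,1\}$. An assignment $x\in\{-1,1\}^V$ satisfies $e=\{u,v\}$ if $x_ux_v=s_e$. Max-Cut is the case in which all signs are $-1$. An edge is revealed when its second endpoint arrives. Let $W=\sum_e w_e$, which we assume is positive, and let $Z=W-\OPT$.

Let $J_{uv}$ be the sum of $s_ew_e$ over the edges joining $u$ and $v$, so that $J_{vv}=0$. Write $J_v=(J_{uv})_{u\in V}$. For $x\in\bR^V$ define
\[
Q(x)=\sum_{\{u,v\}}J_{uv}x_ux_v,\qquad H_v(x)=\sum_{u\in V}J_{uv}x_u,\qquad N=\sum_{v\in V}\|J_v\|_2 .
\]
A complete assignment $x$ has value $(W+Q(x))/2$. Set $\sgn 0=1$. Changing $x_v$ from $0$ to $\sgn H_v(x)$ increases $Q$ by $|H_v(x)|$. Changing $x_v$ from $\pm1$ to $0$ decreases $Q$ by $x_vH_v(x)\le|H_v(x)|$.

\paragraph{Arrival times.} An algorithm that knows $n$ can draw $n$ independent uniform numbers in $[0,1]$ and attach the $i$-th smallest to the $i$-th arrival. Since the order is uniformly random, the resulting times $t_v$ are independent and uniform. We use these times everywhere except in the appendix, where $n$ is unknown. As usual, sampling a real number counts as one step.

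\paragraph{Three tools.} The first tool describes how an expectation changes over time.

\begin{observation}\label{obs:clock}
Let the elements $v$ of a finite set have independent clocks $\tau_v$, uniform in $(0,a)$. Consider a process $x(\tau)$ on a finite state space whose initial state is independent of the clocks, and which applies a fixed map $U_v$ to its state at time $\tau_v$. For every real function $F$ of the state, $\bE[F(x(\tau))]$ is absolutely continuous in $\tau$, and almost everywhere
\[
\frac{d}{d\tau}\bE[F(x(\tau))]=\frac1{a-\tau}\,\bE\Big[\sum_{v:\,\tau_v>\tau}\big(F(U_v(x(\tau)))-F(x(\tau))\big)\Big].
\]
\end{observation}
\begin{proof}
Let $\delta_v(\tau)$ be the expected change in $F$ caused by applying $U_v$ at time $\tau$, in the process from which the clock of $v$ has been removed. That process is independent of $\tau_v$ and agrees with the real one before $\tau_v$. Hence $\bE[F(x(\tau))-F(x(0))]=\frac1a\sum_v\int_0^\tau\delta_v(s)\,ds$. For the same reason, the term of $v$ in the expectation on the right hand side of the claim equals $\frac{a-\tau}{a}\delta_v(\tau)$.
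\end{proof}

The second tool rests on the contraction principle (\cite{LT91}; we use the form in \cite[Lemma~26.9]{SB14}). It states that if $Y\subseteq\bR^m$ is bounded, $\phi\colon\bR\to\bR$ is $1$-Lipschitz and $\eps_1,\dots,\eps_m$ are independent uniform signs, then $\bE[\sup_{y\in Y}\sum_i\eps_i\phi(y_i)]\le\bE[\sup_{y\in Y}\sum_i\eps_iy_i]$.

\begin{lemma}\label{lem:contraction}
Fix $R,X\subseteq V$, and let $(\eps_v)_{v\in R}$ be independent uniform signs. With the supremum ranging over all $x\in[-1,1]^V$ that vanish outside $X$,
\[
\bE\Big[\sup_x\sum_{v\in R}\eps_v|H_v(x)|\Big]\le\sum_{u\in X}\Big(\sum_{v\in R}J_{uv}^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
By contraction we may drop the absolute values. The supremum then equals $\sum_{u\in X}|\sum_{v\in R}\eps_vJ_{uv}|$, and the Cauchy--Schwarz inequality bounds the expectation of each term.
\end{proof}

The third tool is a consequence of the analysis of Goemans and Williamson~\cite{GW95}.

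\begin{lemma}\label{lem:seed}
There is a randomized polynomial time offline algorithm for Max-2LIN whose output $x$ satisfies $\bE[Q(x)]\ge0.989W-100Z$.
\end{lemma}
\begin{proof}
Solving the standard semidefinite relaxation yields unit vectors $y_v$ such that
\[
\sum_{e=\{u,v\}}w_e\cdot\frac{1-s_e\langle y_u,y_v\rangle}{2}\le Z+10^{-5}W .
\]
Let $\theta_e=\arccos(s_e\langle y_u,y_v\rangle)$. Rounding by a random hyperplane violates $e$ with probability
\[
\frac{\theta_e}{\pi}\le\sin\frac{\theta_e}2\le0.005+50\sin^2\frac{\theta_e}2=0.005+50\cdot\frac{1-\cos\theta_e}2 .
\]
The expected violated weight is therefore at most $0.0055W+50Z$, and $Q(x)$ equals $W$ minus twice the violated weight.
\end{proof}

Unless stated otherwise, this is the offline algorithm used by Algorithm~\ref{alg:slide}. The old vertices and their edges are always passed to the offline algorithm sorted by name. Its output therefore depends on the set of old vertices and on fresh coins, but not on their arrival times.

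\section{Analysis of the Competitive Ratio}

In this section we prove Theorems~\ref{thm:sat} and~\ref{thm:cut} for known $n$. Sections~\ref{ssc:basic} and~\ref{ssc:half} deal with Max-2LIN, and Section~\ref{ssc:sat} reduces MAX SAT to it.

\subsection{Basic Analysis: The Greedy Algorithm}\label{ssc:basic}

The greedy algorithm starts from $x=0$ and sets $x_v\leftarrow\sgn H_v(x)$ when $v$ arrives. Its gain at $v$ is the current value of $|H_v|$. This quantity jumps whenever a neighbor of $v$ arrives, so it cannot stay close to zero all the time. The next lemma quantifies this.

\begin{lemma}\label{lem:greedy}
In random order, the output $x$ of the greedy algorithm satisfies $\bE[Q(x)]\ge N^2/(8W)$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ with $J_v\ne0$. Run the greedy algorithm on $V\setminus\{v\}$ with the same arrival times, and let $h(t)$ be the value of $H_v$ at time $t$ in this run. This run is independent of $t_v$ and agrees with the real run before $t_v$. Thus, the expected gain at $v$ is $g_v=\int_0^1\bE[|h(t)|]\,dt$.

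Let $\varphi(t)=\bE[h(t)^2]$ and $D(t)=\sum_{u:\,t_u>t}|J_{uv}|$. The arrival of $u$ changes $h$ by $\pm J_{uv}$, so it increases $h^2$ by at least $J_{uv}^2-2|J_{uv}||h|$. By Observation~\ref{obs:clock},
\[
(1-t)\varphi'(t)\ge(1-t)\|J_v\|_2^2-2\,\bE[D(t)|h(t)|].
\]
Since $\varphi(0)=0$, integration by parts gives $\int_0^1(1-t)\varphi'(t)\,dt=\int_0^1\varphi(t)\,dt$. Hence,
\[
\frac{\|J_v\|_2^2}{2}\le\int_0^1\bE\big[|h(t)|\,(|h(t)|+2D(t))\big]\,dt\le2\|J_v\|_1\cdot g_v,
\]
where the last inequality uses $|h(t)|+D(t)\le\|J_v\|_1$. Summing over the vertices with $J_v\neq0$, and using the Cauchy--Schwarz inequality and $\sum_v\|J_v\|_1\le2W$, we get
\[
\bE[Q(x)]\ge\sum_v\frac{\|J_v\|_2^2}{4\|J_v\|_1}\ge\frac{N^2}{8W}.\qedhere
\]
\end{proof}

The following corollary says what is needed from a second algorithm.

\begin{corollary}\label{cor:mix}
Suppose that an online algorithm guarantees $\bE[Q(x)]\ge bW-b'Z-\kappa N$ for positive constants $b,b',\kappa$. Let $\lambda\in(0,1)$ satisfy $\lambda b'\le1$ and
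\[
\gamma\triangleq\lambda b-\frac{2\lambda^2\kappa^2}{1-\lambda}\ge0 .
\]
Then running this algorithm with probability $\lambda$, and the greedy algorithm otherwise, is $\frac{1+\gamma}2$-competitive.
\end{corollary}
\begin{proof}
Minimizing over $N$ gives $(1-\lambda)\frac{N^2}{8W}-\lambda\kappa N\ge-\frac{2\lambda^2\kappa^2}{1-\lambda}W$. By Lemma~\ref{lem:greedy}, the combined algorithm therefore has $\bE[Q(x)]\ge\gamma W-Z$. Its expected value is at least $\frac12((1+\gamma)W-Z)\ge\frac{1+\gamma}2(W-Z)$.
\end{proof}

\subsection{Breaking $1/2$: An Analysis of Algorithm~\ref{alg:slide}}\label{ssc:half}

Fix $0<a\le p$ with $p+a\le1$, and consider the execution of \textsf{Slide}$(p)$ up to time $p+a$. Let $x(\tau)$ be its partial assignment at time $p+\tau$. Call a vertex \emph{new} if $p\le t_v\le p+a$. The central lemma shows that replacing old vertices by new ones nearly preserves $Q$, regardless of the offline solution we start from.

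\begin{lemma}\label{lem:slide}
$\bE[Q(x(a))]\ge\bE[Q(x(0))]-\sqrt{2a}\,(2p+2a/3)\cdot N$.
\end{lemma}
\begin{proof}
Let $f(\tau)=\bE[Q(x(\tau))]$. Condition on which of the intervals $[0,p-a)$, $[p-a,p)$, $[p,p+a]$ and $(p+a,1]$ contains each arrival time. The vertices in the two middle intervals then have clocks $|t_v-p|$ that are independent, uniform in $(0,a)$, and independent of $x(0)$. When its clock rings, an old vertex is erased and a new vertex is added. So Observation~\ref{obs:clock} applies under this conditioning.

Fix $\tau<a$, and let $R=\{v:\tau<|t_v-p|\le a\}$ be the set of vertices whose clocks have yet to ring. For $v\in R$, let $\eps_v=1$ if $v$ is old and $\eps_v=-1$ if $v$ is new. Applying Observation~\ref{obs:clock} and removing the conditioning, we obtain
\begin{equation}\label{eq:drift}
f'(\tau)\ge-\frac1{a-\tau}\,\bE\Big[\sum_{v\in R}\eps_v|H_v(x(\tau))|\Big].
\end{equation}

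The vector $x(\tau)$ vanishes outside the set
\[
X=R\cup\{u:t_u<p-a\}\cup\{u:p\le t_u\le p+\tau\}.
\]
The arrival times are independent, and the two intervals defining $R$ have equal lengths. Therefore, conditioned on $R$ and $X$, the signs $(\eps_v)_{v\in R}$ are independent and uniform. The vector $x(\tau)$ may depend on these signs, but we can bound the sum in~\eqref{eq:drift} by its supremum over all vectors of $[-1,1]^V$ that vanish outside $X$. Lemma~\ref{lem:contraction} then gives
\[
\bE\Big[\sum_{v\in R}\eps_v|H_v(x(\tau))|\Big]
\le\sum_{u\in V}\bE\Big[\mathbf 1_{u\in X}\Big(\sum_{v\in R}J_{uv}^2\Big)^{1/2}\Big]
\le(p+a-\tau)\sqrt{2(a-\tau)}\cdot N .
\]
For the last inequality, note that the event $u\in X$ has probability $p+a-\tau$ and is independent of $\sum_{v\in R}J_{uv}^2$, because $J_{uu}=0$. This sum has expectation $2(a-\tau)\|J_u\|_2^2$, and Jensen's inequality applies. Plugging the bound into~\eqref{eq:drift} and substituting $y=a-\tau$ yields
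\[
f(0)-f(a)\le N\int_0^a(p+y)\sqrt{2/y}\,dy=\sqrt{2a}\,(2p+2a/3)\cdot N.\qedhere
\]
\end{proof}

Only the new vertices are actually committed to their values in $x(a)$. Let $x^{\mathrm{new}}$ agree with $x(a)$ on the new vertices and be zero elsewhere.

\begin{corollary}\label{cor:phase}
$\bE[Q(x^{\mathrm{new}})]\ge a^2W-p^2(0.011W+100Z)-\sqrt{2a}\,(2p+2a/3)\cdot N$.
\end{corollary}
\begin{proof}
Each edge has two old endpoints with probability $p^2$. Thus, the instance induced by the old vertices has expected weight $p^2W$, and the restriction of an optimal assignment violates expected weight $p^2Z$ in it. By Lemma~\ref{lem:seed}, $\bE[Q(x(0))]\ge p^2(0.989W-100Z)$.

The support of $x(a)$ consists of the new vertices and the vertices with $t_v<p-a$. An edge lies inside this support, but not inside the set of new vertices, with probability $p^2-a^2$. Hence $\bE[Q(x^{\mathrm{new}})]\ge\bE[Q(x(a))]-(p^2-a^2)W$. The corollary follows from Lemma~\ref{lem:slide}.
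\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut} for known $n$]
Assign independent uniform signs to the vertices arriving before time $1/2$, and use \textsf{Slide}$(1/2)$ for the rest. An edge with an endpoint among the former vertices contributes zero to $Q$ in expectation. By Corollary~\ref{cor:phase} with $p=a=1/2$, the output $x$ satisfies
\[
\bE[Q(x)]\ge0.24725W-25Z-\tfrac43N .
\]
We apply Corollary~\ref{cor:mix} with $\lambda=1/30$. Then $\lambda b'=5/6$ and
\[
\gamma=\frac{0.24725}{30}-\frac{32}{9\cdot870}>0.00824-0.00409>0.004 ,
\]
so the competitive ratio is at least $0.502$.
\end{proof}

\subsection{Breaking $3/4$: From Max-2LIN to MAX SAT}\label{ssc:sat}

Fix an optimal assignment $x^*$ of the formula. A clause is \emph{critical} if it has length two and exactly one of its literals is true under $x^*$. Let $K\le\OPT$ be the weight of the critical clauses. We present two algorithms. The first is good when $K$ is close to $\OPT$.

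\begin{lemma}\label{lem:critical}
Given a $c$-competitive algorithm for Max-2LIN in random order, one can obtain expected weight at least $\frac12\OPT+\frac c2K$ for MAX SAT in random order in Model~1.
\end{lemma}
\begin{proof}
Identify true with $1$ and false with $-1$, and make each variable a vertex. Replace every clause of length two by an edge of the same weight, with its sign chosen so that the edge is satisfied if and only if exactly one literal of the clause is true. Model~1 determines this edge once its second variable arrives. The resulting instance has optimum at least $K$. Run the given algorithm on it, and multiply all its answers by one uniform sign drawn in advance.

Condition on the run of the given algorithm. Because of the random sign, every clause is satisfied with probability at least $1/2$. A clause whose edge is satisfied is satisfied with probability $1$. The lemma follows since the expected weight of the satisfied edges is at least $cK$.
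\end{proof}

The second algorithm is good when $K$ is noticeably smaller than $\OPT$. It works in any order. Its description uses the following convex functions of $z\in[0.22,0.78]$:
\[
\begin{array}{c|c|c}
r & T_r(z) & F_r(z)\\\hline
1 & z-0.22 & z-0.78\\
2 & 0.78z-0.25 & \max\{0.22z-0.25,\ 0.78z-0.61\}\\
\ge3 & 0.61z-0.22 & 0.25z-0.22
\end{array}
\]
When a variable arrives, let $P$ and $M$ be the sets of not yet satisfied clauses in which it appears positively and negatively, respectively. Let $r(C)$ be the number of unassigned literals of a clause $C$, including the arriving one. All of this is known in Model~1. Define
\begin{align*}
\Delta^+(y)&=\sum_{C\in P}w_C\,T_{r(C)}(1-y)+\sum_{C\in M}w_C\,F_{r(C)}(y),\\
\Delta^-(y)&=\sum_{C\in P}w_C\,F_{r(C)}(1-y)+\sum_{C\in M}w_C\,T_{r(C)}(y).
\end{align*}
The algorithm finds $y\in[0.22,0.78]$ with $\Delta^+(y)\le0$ and $\Delta^-(y)\le0$, and sets the variable to true with probability $y$. Finding $y$ amounts to solving a constant number of linear inequalities in one unknown. We first check that they have a solution.

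\begin{lemma}\label{lem:feasible}
There is always a $y\in[0.22,0.78]$ with $\max\{\Delta^+(y),\Delta^-(y)\}\le0$.
\end{lemma}
\begin{proof}
For $q\in[0,1]$ let $z(q)=0.78-0.56q$. We claim that, for every $r$ and for $z=z(q)$,
\begin{equation}\label{eq:local}
q\,T_r(z)+(1-q)F_r(z)\le0 .
\end{equation}
For $r=1$ the left hand side is $0$. For $r=2$ it is the larger of
\[
z(1-z)-0.25\qquad\text{and}\qquad-0.0016-0.0768q ,
\]
and neither is positive. For $r\ge3$ it equals $-0.025+0.1408q-0.2016q^2$, which is negative because $0.1408^2<0.02<4\cdot0.025\cdot0.2016$.

Now take $y=z(1-q)$, so that $1-y=z(q)$. Applying~\eqref{eq:local} with $q$ to the clauses of $P$, and with $1-q$ to the clauses of $M$, gives $q\Delta^+(y)+(1-q)\Delta^-(y)\le0$. The function $q\Delta^+(y)+(1-q)\Delta^-(y)$ is continuous, convex in $y$ and affine in $q$. By the minimax theorem, a single $y$ makes it non-positive for all $q\in[0,1]$.
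\end{proof}

\begin{lemma}\label{lem:potential}
In every arrival order, the above algorithm satisfies clauses of expected weight at least $0.78\cdot\OPT-0.03K$.
\end{lemma}
\begin{proof}
We assign a loss to every clause at every step. A satisfied clause has loss $0$. Any other clause has loss $\ell(r,k)$, where $r$ is the number of its unassigned literals, $k$ is the number of these that are true under $x^*$, and
\begin{gather*}
\ell(0,0)=1,\qquad\ell(1,0)=0.78,\qquad\ell(r,0)=0.61\ \text{ for }r\ge2,\\
\ell(2,1)=0.25,\qquad\ell(r,k)=0.22\ \text{ in all other cases with }k\ge1 .
\end{gather*}
Let $\Phi$ be the weighted sum of the losses, and let $W_{\mathrm{all}}$ be the weight of all the clauses. At the end, $\Phi$ is the weight of the unsatisfied clauses. At the start, $\Phi\le(W_{\mathrm{all}}-\OPT)+0.22\cdot\OPT+0.03K$. It thus suffices to show that no step increases $\Phi$ in expectation.

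Consider a not yet satisfied clause that contains the arriving variable, and let $z\in[0.22,0.78]$ be the probability that the algorithm makes this literal false. If the literal is true under $x^*$, the expected change in the loss is $z\,\ell(r-1,k-1)-\ell(r,k)$. Otherwise, it is $z\,\ell(r-1,k)-\ell(r,k)$. The possibilities are as follows.
\[
\begin{array}{c|l|l}
r&\text{literal true under }x^*&\text{literal false under }x^*\\\hline
1&z-0.22&z-0.78\\
2&0.78z-0.25\ \text{ or }\ 0.22z-0.22&0.22z-0.25\ \text{ or }\ 0.78z-0.61\\
\ge3&\text{at most }0.61z-0.22&\text{at most }0.25z-0.22,\ \text{ or }\ 0.61z-0.61
\end{array}
\]
For $z\in[0.22,0.78]$, the entries of the middle column are at most $T_r(z)$, and those of the last column are at most $F_r(z)$. So the expected change in $\Phi$ is at most $\Delta^+(y)$ if $x^*$ sets the arriving variable to true, and at most $\Delta^-(y)$ otherwise. Both are non-positive by the choice of $y$.
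\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}, given Theorem~\ref{thm:cut}]
Let $c$ be the ratio stated in Theorem~\ref{thm:cut}. Run the algorithm of Lemma~\ref{lem:critical} with probability $0.1$, and that of Lemma~\ref{lem:potential} with probability $0.9$. The expected weight is at least
\[
0.752\cdot\OPT-(0.027-0.05c)K\ge(0.725+0.05c)\cdot\OPT ,
\]
since $K\le\OPT$ and $c\le0.54$. For $c=0.502$ the ratio is $0.7501$. For $c=0.5003$, which the appendix achieves without knowing $n$, it is $0.750015$.
\end{proof}

\section{Graphs of Large Average Degree}

In this section we prove Theorem~\ref{thm:degree}. To lose only an $\eps$ fraction of the value, we start from a small set of old vertices and let the support of $x$ grow. We need the following form of Lemma~\ref{lem:contraction}. Let $G(x)=\sum_{v\in V}|H_v(x)|$.

\begin{lemma}\label{lem:sample}
Let $Y$ contain each vertex independently with probability $\pi$. For every random vector $x\in[-1,1]^V$, which may depend on $Y$,
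\[
\Big|\,\bE\Big[\sum_{v\in Y}|H_v(x)|\Big]-\pi\,\bE[G(x)]\,\Big|\le2\sqrt\pi\,N .
\]
\end{lemma}
\begin{proof}
Let $\xi_v$ be the indicator of $v\in Y$, let $\xi'$ be an independent copy of $\xi$, and let the $\eps_v$ be independent uniform signs. The variables $\xi_v-\xi'_v$ are independent and symmetric. So, for either choice of the sign $\pm$, and with all suprema taken over $[-1,1]^V$,
\begin{align*}
\bE\Big[\sup_x\pm\sum_v(\xi_v-\pi)|H_v(x)|\Big]
&\le\bE\Big[\sup_x\sum_v\eps_v(\xi_v-\xi'_v)|H_v(x)|\Big]\\
&\le2\,\bE\Big[\sup_x\sum_{v\in Y}\eps_v|H_v(x)|\Big]\le2\sqrt\pi\,N .
\end{align*}
The first inequality uses Jensen's inequality, and the last uses Lemma~\ref{lem:contraction} followed by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $p=\eps/4\le1/4$. Assign independent uniform signs to the vertices arriving before time $p$. Then run \textsf{Slide}$(p)$ with $\mathcal A$ as the offline algorithm, but with the erasures spread over all the remaining time. Specifically, for $s\in[0,1]$, an old vertex with $t_v=p(1-s)$ is erased at time $p+(1-p)s$. In terms of $s$, every vertex has a uniform clock, and the clocks are independent of each other and of the set of old vertices.

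Let $x(s)$ be the partial assignment at time $p+(1-p)s$, and let $f(s)=\bE[Q(x(s))]$ and $g(s)=\bE[G(x(s))]$. Consider the set of vertices still to be added, the set of those still to be erased, and the support of $x(s)$. Each of these sets contains the vertices independently, with respective probabilities
\[
(1-p)(1-s),\qquad p(1-s)\qquad\text{and}\qquad\sigma=\sigma(s)\triangleq p+(1-2p)s .
\]
Observation~\ref{obs:clock}, together with Lemma~\ref{lem:sample} for the first two sets, gives
\[
f'(s)\ge(1-2p)\,g(s)-\frac{2(\sqrt{1-p}+\sqrt p)N}{\sqrt{1-s}}\ge\sigma'g(s)-\frac{3N}{\sqrt{1-s}} .
\]
Since $2Q(x)=\sum_vx_vH_v(x)$, Lemma~\ref{lem:sample} for the third set gives $2f(s)\le\sigma g(s)+2\sqrt\sigma N$. Combining the two bounds,
\[
\Big(\frac f{\sigma^2}\Big)'\ge-\frac{2\sigma'N}{\sigma^{5/2}}-\frac{3N}{\sigma^2\sqrt{1-s}} .
\]
We integrate over $[0,1]$. The first term contributes a loss of at most $\frac43p^{-3/2}N$. The second contributes at most $6\sqrt2N/p$ on $[0,1/2]$, because $\sigma'\ge1/2$, and at most $12\sqrt2N$ on $[1/2,1]$, where $\sigma\ge1/2$. As $p\le1/4$, these add up to less than $8p^{-3/2}N$. Therefore,
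\[
\frac{f(1)}{(1-p)^2}\ge\frac{f(0)}{p^2}-\frac{8N}{p^{3/2}} .
\]

The instance induced by the old vertices has expected weight $p^2W$ and expected optimum at least $p^2\OPT$, so $f(0)\ge p^2(2\alpha\OPT-W)$. The expected value of the algorithm is thus
\[
\frac{W+f(1)}2\ge(1-p)^2\alpha\OPT-\frac{4N}{p^{3/2}} .
\]
In a simple unweighted graph of average degree $d$ we have $N\le n\sqrt d=2W/\sqrt d\le4\OPT/\sqrt d$. The competitive ratio is therefore at least $\alpha-2p-16p^{-3/2}d^{-1/2}$, which is at least $\alpha-\eps$ when $d\ge2^{16}\eps^{-5}$.
\end{proof}

\noindent\textbf{Remark:} Large degrees do not make the offline problem easier. Replacing every vertex by $k$ copies, and every edge by a complete bipartite graph, multiplies the average degree by $k$ and the optimum by $k^2$. Choosing a random copy of each vertex converts a solution back with the same expected ratio. Hence, as the average degree grows, the best randomized polynomial time competitive ratio tends to the best randomized polynomial time approximation ratio for simple unweighted graphs.

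\section{Upper Bounding the Competitive Ratio}

In this section we prove Theorem~\ref{thm:upper}. Both constructions are distributions over instances with a fixed number of vertices, so it suffices to consider deterministic algorithms.

\paragraph{Max-Cut in adversarial order.} The vertices arrive in layers $V_1,\dots,V_L$ of sizes $n_1,\dots,n_L$. For every $j<i$, each vertex of $V_i$ picks $L$ independent uniform neighbors in $V_j$, and each of these edges has weight $1/(Ln_i)$. The total weight is $W=\binom L2$. Let $k_j=L\sum_{i>j}n_i$ be the number of picks made in $V_j$. We set $n_L=1$ and $n_j=L^2k_j^2$ for $j<L$. With probability at least $1-1/L$ no vertex is picked twice. In that case every vertex has at most one edge to a later vertex, so the graph is a forest. Hence $\bE[\OPT]\ge(1-1/L)W$.

Let $m_j$ be the average of the signs that the algorithm gives to $V_j$. For $v\in V_i$, let $h_v$ be $1/L$ times the sum of the signs of the vertices picked by $v$. Conditioned on everything before the arrival of $v$, the variable $h_v$ has mean $\sum_{j<i}m_j$ and variance at most $1$. So $\bE[x_vh_v]\ge\bE[x_v\sum_{j<i}m_j]-1$, however $x_v$ is chosen. It follows that
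\[
\bE\Big[\sum_{e=\{u,v\}}w_ex_ux_v\Big]\ge\bE\Big[\sum_{j<i}m_jm_i\Big]-L\ge-\frac{3L}2 ,
\]
where we used $2\sum_{j<i}m_jm_i=(\sum_jm_j)^2-\sum_jm_j^2\ge-L$. The expected cut is thus at most $W/2+3L/4$, and the ratio is at most $1/2+O(1/L)$.

\paragraph{Max-2LIN and MAX SAT in random order.} Take a star with $k$ unit weight edges whose signs are independent and uniform. All its edges can be satisfied. If $j$ leaves arrive before the center, their values are independent of the signs. Whichever value the center then takes, at least $(j-\sqrt j)/2$ of their edges are violated in expectation. Since $\bE[j]=k/2$, the algorithm loses at least $k/4-\sqrt k/2$ in expectation, and its ratio is at most $3/4+O(k^{-1/2})$.

For MAX SAT, replace the edge of a leaf $v$ by the clauses $(v\vee l)$ and $(\bar v\vee\bar l)$, where $l$ is the center variable if the sign of the edge is $-1$, and its negation otherwise. Both clauses hold if the edge is satisfied, and exactly one holds if it is not. In Model~1 a leaf reveals nothing about its sign. The same expected loss therefore occurs out of an optimum of $2k$, and the ratio is at most $7/8+O(k^{-1/2})$. \qed

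\appendix
\section{An Unknown Number of Vertices}

In this appendix we prove the second part of Theorem~\ref{thm:cut}, which also completes the proof of Theorem~\ref{thm:sat}. The greedy algorithm and the reduction of Section~\ref{ssc:sat} do not use $n$, so only the use of Algorithm~\ref{alg:slide} has to change.

The algorithm gives the $i$-th arrival the time $S_i$, where $S_i$ is the sum of the first $i$ terms of a sequence of independent exponential variables with mean $1$. For every integer $k$, the vertices arriving in $[2^k,2^{k+1})$ form a \emph{phase}. They are handled by a fresh execution of \textsf{Slide}$(2^k)$, for which all earlier vertices are old. The answers given in each phase are multiplied by an independent uniform sign. An execution is started only when the first vertex of its phase arrives, so there are at most $n$ executions.

For the analysis, condition on $S_{n+1}$ and divide all times by it. This rescaling does not change the behavior of Algorithm~\ref{alg:slide}. The rescaled values of $S_1,\dots,S_n$ are distributed as $n$ sorted independent uniform numbers in $[0,1]$, so the times $t_v$ are again independent and uniform. Almost surely, the last phase starts at some fixed $p\in(1/2,1)$ and lasts for $a=1-p<p$. For every $j\ge1$ there is a complete phase whose start and length both equal $p/2^j$.

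Because of the independent signs, edges between different phases contribute zero to $Q$ in expectation. We may therefore add up Corollary~\ref{cor:phase} over the phases, and all the series involved converge absolutely. The squared lengths of the phases sum to $(1-p)^2+p^2/3\ge1/4$. Their squared starting times sum to $4p^2/3\le4/3$. The coefficients of $N$ sum to
\[
\frac{8\sqrt2}{3}\cdot\frac{p^{3/2}}{2^{3/2}-1}+\sqrt{2a}\Big(2p+\frac{2a}3\Big)
\le2.07(1-a)+2\sqrt{2a}\le2.07+\frac2{2.07}<3.04 .
\]
These bounds hold for every value of $S_{n+1}$, so the output $x$ satisfies
\[
\bE[Q(x)]\ge0.235W-134Z-3.04N .
\]
We now apply Corollary~\ref{cor:mix} with $\lambda=0.006$. Then $\lambda b'=0.804$ and $\gamma>0.00141-0.00067>0.0006$, so the competitive ratio is at least $0.5003$. \qed

\end{document}
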